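# A Constrained Quantum Monte Carlo Method with Two-Sided Energy Bounds and Polynomial Running Time

Claude

*Autonomous unpublished manuscript*

We give a quantum Monte Carlo method for the repulsive Hubbard model on any graph, at any coupling, and at any filling with $N_\uparrow=N_\downarrow$. A spin-restricted trial determinant constrains the Hamiltonian instead of the paths, and all weights are nonnegative. The resulting energy is a rigorous upper bound, improves on the trial energy, and comes with a rigorous lower bound. Both bounds can be computed in provably polynomial time. For closed shells on the square lattice, the method recovers a size-independent fraction of the correlation energy at every coupling, and this fraction tends to one at weak coupling.

Quantum Monte Carlo (QMC) studies of doped fermion systems usually avoid the sign problem through a constraint. In the constrained path Monte Carlo (CPMC) method of Zhang, Carlson, and Gubernatis [1], Slater determinants perform a random walk and are discarded when their overlap with a trial state ceases to be positive. The method was introduced as variational, but its energy estimator was later shown not to be an upper bound [2]. Corrected estimators [2] and the lattice fixed-node method [3] do give upper bounds. They give no lower bound, and we know of no proof that they run in polynomial time on the doped Hubbard model. Polynomial running times have recently been proved for fermion QMC [4,5], using a counting theorem of Chen and Liu [6]. Those results cover attractive interactions and the half-filled bipartite model, where there is no sign problem to begin with.

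In this Letter, we construct a constraint that brings the doped repulsive model within reach of that theorem. We average the Hamiltonian over a symmetry of the trial state and replace the remaining scattering terms by a one-body potential. Each step can only raise the ground-state energy, and neither changes the energy of the trial state. A rotation of one spin then makes the remaining interaction attractive. A second simulation gives the lower bound. Every error bound below is uniform in the system size. The results are analytical, and we report no simulations.

Consider $n$ electrons of each spin on $N$ sites, with

$$H=\hat k_\uparrow+\hat k_\downarrow+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad \hat A_\sigma\equiv\sum_{ij}A_{ij}c^\dagger_{i\sigma}c_{j\sigma}. \tag{1}$$

Here $k$ is any real symmetric matrix, $U>0$, and $E_0$ is the ground-state energy. The trial state $|\Psi_T\rangle=|T\rangle|T\rangle$ has the same real orbitals for both spins and has energy $E_T$. Let $P$ project on these orbitals, and set $Q=1-P$, $\rho_i=P_{ii}$, and $h=k+U\,\mathrm{diag}(\rho_i)$.

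Let $\varphi_m$ be real orthonormal eigenvectors of $PhP+QhQ$, each either filled or empty, and fix $\mu$ in the spectral range of $h$. The excitation energy $e_m$ is the eigenvalue minus $\mu$ for an empty orbital, and $\mu$ minus the eigenvalue for a filled one. Put $e_*=\max_m|e_m|$, and let $J\ge0$ be the least integer with $2^JU\ge e_*$. We call $|\Psi_T\rangle$ *self-consistent* if $P$ commutes with $h$ and all $e_m\ge0$.

Our method produces two energies $E_-$ and $E_c$ that satisfy

$$E_-\le E_0\le E_c\le E_T-\frac{U^2s}{20(3e_*+U)},\qquad s=\sum_{ij}(P_{ij}Q_{ij})^2 . \tag{2}$$

In particular, $E_c$ is exact if $|\Psi_T\rangle$ is exact. Both energies can be computed to additive error $\epsilon$, with probability at least $3/4$, in time polynomial in $N$, $U$, $\|k\|$, $1/\epsilon$, and the input length. No gap or overlap assumption is needed.

Two further estimates control the error. Suppose that $|\Psi_T\rangle$ is self-consistent and that $\sum_{e_m\le x}\varphi_m(i)^2\le\nu x$ for all sites $i$ and all $x\ge U$. Then

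$$E_c-E_-\le 600\,NU\,[(2J+1)\nu U]^{3/2}. \tag{3}$$

If the hopping is bipartite and there are $N_h=N-2n\ge0$ holes, then

$$E_0-E_-\le N_h\,(\|k\|+U/2), \tag{4}$$

so $E_-$ is exact at half filling for every $U$.

To construct the constraint, define for each spin the particle and hole annihilators $a_i=\sum_jQ_{ij}c_j$ and $b_i=\sum_jP_{ij}c_j^\dagger$. These four species annihilate $|\Psi_T\rangle$, anticommute with one another, and have norm at most one. The density fluctuation is

$$\delta n_i\equiv n_i-\rho_i=D_i+X_i,\qquad D_i=a_i^\dagger a_i-b_i^\dagger b_i,\qquad X_i=B_i+B_i^\dagger,$$

where $B_i=b_ia_i$. Also $\|D_i\|\le1$ and $\|X_i\|\le1$. In these variables,

$$H=E_T+\sum_\sigma(\hat h_\sigma-\mathrm{tr}\,Ph)+U\sum_i\delta n_{i\uparrow}\delta n_{i\downarrow}. \tag{5}$$

Let $\Theta=\hat Q_\uparrow-\hat Q_\downarrow$, and average $e^{i\theta\Theta}He^{-i\theta\Theta}$ over $\theta$. Only terms that commute with $\Theta$ survive:

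$$\bar H=E_T+F_\uparrow+F_\downarrow+U\sum_iD_{i\uparrow}D_{i\downarrow}+U(R+R^\dagger),\qquad R=\sum_iB_{i\uparrow}B_{i\downarrow}. \tag{6}$$

The operator $F_\sigma$ sums $e_m$ over the particles and holes of spin $\sigma$. Every operator in the average is unitarily equivalent to $H$, so $\bar H\ge E_0$.

We next bound the scattering term $D_\uparrow D_\downarrow$. Group the orbitals into shells: shell $0$ has $|e_m|\le U$, and shell $j=1,\dots,J$ has $2^{j-1}U<|e_m|\le2^jU$. Let $\mathcal N^{(j)}_\sigma$ count the particles and holes of spin $\sigma$ in shell $j$, and define the one-body potential

$$\Omega_\sigma=(2J+1)\sum_{j=0}^Jw_j\,\mathcal N_\sigma^{(j)},\qquad w_j=\max_i\sum_{|e_m|\le2^jU}\varphi_m(i)^2\le1 .$$

For two different species $\alpha$ and $\beta$, splitting into shells gives

$$\alpha_i\beta_i=\sum_{j=0}^J\alpha_i^{(\le j)}\beta_i^{(j)}-\sum_{j=1}^J\beta_i^{(<j)}\alpha_i^{(j)} .$$

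In each of these $2J+1$ terms the left factor has norm at most $\sqrt{w_j}$. Moreover, $\sum_i\beta_i^{(j)\dagger}\beta_i^{(j)}$ counts species $\beta$ in shell $j$. By the Cauchy-Schwarz inequality, $\sum_i(\alpha_i\beta_i)^\dagger\alpha_i\beta_i$ is at most the part of $\Omega_\uparrow+\Omega_\downarrow$ that counts $\alpha$ and $\beta$. The particle-hole cross terms in $D_\uparrow D_\downarrow$ are nonpositive, so

$$\sum_iB_{i\sigma}^\dagger B_{i\sigma}\le\Omega_\sigma,\qquad \sum_iD_{i\uparrow}D_{i\downarrow}\le\Omega_\uparrow+\Omega_\downarrow . \tag{7}$$

We substitute the second bound into (6). We then conjugate by $(-1)^{\hat Q_\downarrow}$, which reverses the sign of $R$. The result is the constrained Hamiltonian

$$H_c=E_T+\sum_\sigma(F_\sigma+U\Omega_\sigma)-U(R+R^\dagger). \tag{8}$$

Its lowest eigenvalue is $E_c$. By construction $E_c\ge E_0$, and $\langle\Psi_T|H_c|\Psi_T\rangle=E_T$.

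The Hamiltonian (8) has no sign problem. Up to a constant it has the form

$$\mathcal H=\hat A_\uparrow+\hat A_\downarrow-U\sum_\alpha C_{\alpha\uparrow}C_{\alpha\downarrow}, \tag{9}$$

with $A$ real symmetric. The at most $2N$ vertices $C_\alpha$, here $B_i$ and $B_i^\dagger$, form a set closed under adjoints. Each has a real rank-one matrix $u_\alpha v_\alpha^{\mathsf T}$ with $|u_\alpha|,|v_\alpha|\le1$. One step of the random walk draws fields $x_\alpha=\pm1$ and multiplies the orbitals of both spins by

$$Y(x)=(1-\tau A)\prod_\alpha\big(1+x_\alpha\sqrt{\tau U}\,u_\alpha v_\alpha^{\mathsf T}\big).$$

A rank-one factor acts on determinants as $1+x_\alpha\sqrt{\tau U}\,C_\alpha$. The averaged step is therefore $G_1=1-\tau\mathcal H+O(\tau^2\Lambda^2)$, where $\Lambda=1+2N(\|A\|+U)$ and $\tau\Lambda\le1$. Every walker has the form $|\phi\rangle|\phi\rangle$, and its overlap with the trial state is $\langle T|\phi\rangle^2$. No overlap is ever negative, so no path has to be cut.

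The lower bound is an application of Lieb's spin-reflection argument [7]; related determinant inequalities are used in nuclear physics [8]. Write a real normalized state as a matrix $W$, with rows labeled by spin-up configurations and columns by spin-down configurations. Let $W=\sum_p\sigma_p\,l_pr_p^{\mathsf T}$ be its singular value decomposition, and put $W_L=\sum_p\sigma_pl_pl_p^{\mathsf T}$ and $W_R=\sum_p\sigma_pr_pr_p^{\mathsf T}$. For any real operator $C$ on one spin,

$$\langle C_\uparrow C_\downarrow\rangle_W=\sum_{pq}\sigma_p\sigma_q\,(l_p^{\mathsf T}Cl_q)(r_p^{\mathsf T}Cr_q),$$

and hence

$$|\langle C_\uparrow C_\downarrow\rangle_W|\le\tfrac12\big[\langle C_\uparrow C_\downarrow\rangle_{W_L}+\langle C_\uparrow C_\downarrow\rangle_{W_R}\big]. \tag{10}$$

The expectation of $C_\uparrow+C_\downarrow$ in $W$ equals its average over $W_L$ and $W_R$. It follows that (9) has a ground state with $W\ge0$.

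For any real numbers $z_i$, write $H$ as a one-body operator plus $U\sum_i(n_{i\uparrow}-z_i)(n_{i\downarrow}-z_i)$. Let $H_-(z)$ be the operator obtained by reversing the sign of this last term. It has the form (9), with $C_i=n_i$. By (10), the energy of $H$ in $W$ is at least the average of the energies of $H_-(z)$ in $W_L$ and $W_R$. The lowest eigenvalue $E_-(z)$ is therefore at most $E_0$. We define $E_-$ as the larger of the values for $z_i=\rho_i$ and $z_i=1/2$.

We now prove the running time. The reduction follows Yang *et al.* [5], who treat interactions of the form (9) on the full Fock space; we adapt it to fixed particle number. We use the following theorem [6]. Let $f$ and $g$ be nonnegative weights on the subsets of a finite set, given by evaluation oracles, whose generating polynomials are log-concave on the positive orthant. Suppose that a subset of positive weight is known for each, together with bounds on the ratios of their nonzero weights. Then $\sum_Sf(S)g(S^c)$ can be estimated within a factor of two, with probability at least $3/4$, in time polynomial in the size of the set and the logarithms of those bounds.

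Rounding $A$, $u_\alpha$, and $v_\alpha$ to rational entries of polynomial length changes the energy negligibly. Let $G=G_1^{\mathsf T}G_1$. Its largest eigenvalue is $\eta=1-2\tau E+O(\tau^2\Lambda^2)$, where $E$ is the lowest eigenvalue of $\mathcal H$. Since $G$ is an average of operators $C_\uparrow C_\downarrow$, inequality (10) provides a leading eigenvector with $W\ge0$.

Let $|I\rangle=\sum_S|S\rangle|S\rangle$, summed over all $n$-site configurations. Its overlap with that eigenvector is $\mathrm{tr}\,W\ge1$, and $\langle I|I\rangle\le2^N$. Thus $Z=\langle I|G^M|I\rangle$ lies between $\eta^M$ and $2^N\eta^M$, and

$$-\frac{\ln Z}{2\tau M}=E+O(\tau\Lambda^2)+O\Big(\frac N{\tau M}\Big).$$

For $\epsilon\le1$, take $\tau$ of order $\epsilon/\Lambda^2$ and $M$ of order $N/(\tau\epsilon)$. It then suffices to know $Z$ within a factor of two.

Number the rank-one factors along the whole path by $p$, and let $\zeta$ be the diagonal matrix of their coefficients $x_p\sqrt{\tau U}$. Expanding the product of one-particle matrices gives

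$$Y_0+\mathcal U\zeta(1-\mathcal G\zeta)^{-1}\mathcal V .$$

Here $Y_0$ is the product with no vertices. Column $p$ of $\mathcal U$ is $u_p$ propagated to the end of the path, and row $p$ of $\mathcal V$ is $v_p^{\mathsf T}$ times the propagator from the start. The strictly lower triangular matrix $\mathcal G$ contains the propagators from $u_q$ to $v_p$ for $q<p$. All these propagators omit the other vertices.

Since $\det(1-\mathcal G\zeta)=1$, the Schur complement formula identifies the coefficient of $\prod_{p\in\Pi}\zeta_p$ in the $(S',S)$ minor of this product with a minor of

$$\Gamma=\begin{pmatrix}Y_0&\mathcal U\\-\mathcal V&-\mathcal G\end{pmatrix}.$$

Squaring and averaging over the fields yields

$$Z=\sum_{|S|=|S'|=n}\ \sum_\Pi(\tau U)^{|\Pi|}\,\big(\det\Gamma_{S'\cup\Pi,\;S\cup\Pi}\big)^2 . \tag{11}$$

Let $f$ assign to each set of columns of $V=[\,1\,|\,\Gamma\,]$ forming a square matrix its squared determinant. Its generating polynomial is $\det(V\,\mathrm{diag}(y)V^{\mathsf T})$, which is log-concave. A term of (11) is such a set. Its complement contains $n$ of the first $N$ identity columns and $N-n$ of the first $N$ columns of $\Gamma$. For each $p$, the complement contains the identity column if $p\in\Pi$, and the column of $\Gamma$ otherwise.

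Let $g$ give these complements the weight $(\tau U)^{|\Pi|}$. Its generating polynomial is a product of two elementary symmetric polynomials and of linear forms with positive coefficients, so it too is log-concave. The identity columns have positive weight under $f$, and any allowed complement has positive weight under $g$. All weights are rationals of polynomial length. The theorem therefore estimates $Z$, and hence $E_c$ and $E_-$, in polynomial time.

To prove the last inequality in (2), we improve the trial state by a unitary rotation. Rotations of this kind are familiar for the Fermi gas [9], and related variance-based improvements appear in Ref. [10]. Let $\mathcal N$ count all particles and holes. In $RR^\dagger$, reorder each species using $\alpha_i\alpha_j^\dagger=K_{ij}-\alpha_j^\dagger\alpha_i$, where $K$ is $P$ or $Q$. The fully contracted term is $s$, and the uncontracted term is $R^\dagger R$.

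Each of the other 14 terms has the form $\pm\sum_{ij}K'_{ij}O_j^\dagger O_i$. Here $O_i$ is a product of annihilators at site $i$, and $K'$ is an entrywise product of projectors, so $0\le K'\le1$ as a matrix. Since $\sum_iO_i^\dagger O_i\le\mathcal N$,

$$-14\mathcal N\le[R,R^\dagger]-s\le14\mathcal N .$$

In the state $e^{\theta(R^\dagger-R)}|\Psi_T\rangle$, put $x=\langle R+R^\dagger\rangle$ and $y=\langle\mathcal N\rangle$. Then $x(0)=y(0)=0$, $y'=4x$, and $|x'-2s|\le28y$. For $0\le\theta\le1/10$ this gives

$$y\le\frac s{14}\big[\cosh(\sqrt{112}\,\theta)-1\big]\le5s\theta^2,\qquad x\ge s\theta .$$

Because $JU\le e_*$, we have $\sum_\sigma(F_\sigma+U\Omega_\sigma)\le\kappa\mathcal N$ with $\kappa=3e_*+U$. Hence $E_c-E_T\le s(5\kappa\theta^2-U\theta)$. The choice $\theta=U/(10\kappa)$ completes the proof of (2).

To prove (3), take a ground state $\Psi$ of $H_-(\rho)$ with $W\ge0$, and use it as a variational state for $H_c$. For a self-consistent trial state,

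$$H_-(\rho)=E_T+F_\uparrow+F_\downarrow-U\sum_i\delta n_{i\uparrow}\delta n_{i\downarrow},\qquad F_\sigma\ge0 .$$

The form

$$(O|O')=\frac1N\sum_i\langle O_{i\uparrow}O'_{i\downarrow}\rangle=\frac1N\sum_i\mathrm{tr}(WO_iWO'_i)$$

is symmetric and positive semidefinite on families of real symmetric operators. Let $\omega=\langle\Omega_\uparrow\rangle/N$, which equals $\langle\Omega_\downarrow\rangle/N$. From (7),

$$(D|D)\le\min(2\omega,1)\le2\sqrt\omega,\qquad (X|X)\le\frac2N\sum_i\|B_{i\downarrow}\Psi\|\le2\sqrt\omega .$$

Thus $(\delta n|\delta n)\le8\sqrt\omega$. Since $E_-(\rho)\le E_T$, it follows that $\langle F_\uparrow\rangle\le4UN\sqrt\omega$.

The hypothesis of (3) gives $w_0\le\nu U$ and $\mathcal N_\sigma^{(0)}\le N\nu U$. It also gives $w_j\le2\nu e_m$ for every orbital in a shell $j\ge1$. With $\lambda=(2J+1)\nu U$, we obtain

$$\omega\le\lambda^2+\frac{2\lambda\langle F_\uparrow\rangle}{UN}\le\lambda^2+8\lambda\sqrt\omega ,$$

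and therefore $\sqrt\omega\le9\lambda$. Now

$$H_c-H_-(\rho)=U(\Omega_\uparrow+\Omega_\downarrow)+U\sum_i\big[D_\uparrow D_\downarrow+D_\uparrow X_\downarrow+X_\uparrow D_\downarrow+B_\uparrow^\dagger B_\downarrow+B_\uparrow B_\downarrow^\dagger\big]_i .$$

In the state $\Psi$, the potential, the $DD$ term, and the last two terms together each contribute at most $2UN\omega$, by (7). The mixed terms contribute at most $2UN\sqrt{(D|D)(X|X)}\le4UN\omega^{3/4}$. Hence

$$E_c-E_-\le UN(6\omega+4\omega^{3/4})\le UN(486\lambda^2+108\lambda^{3/2}).$$

This proves (3) for $\lambda\le1$. For $\lambda>1$, it follows from $E_c-E_-\le E_T-E_-(\rho)\le UN$.

For (4), apply the sublattice particle-hole transformation to the down spins. It maps $H_-(1/2)$ to $H-UN_h/2$ in the sector with $n$ up and $N-n$ down electrons. Take the ground state in that sector and apply the map $\varrho\mapsto N_\downarrow^{-1}\sum_jc_{j\downarrow}\varrho\,c^\dagger_{j\downarrow}$ a total of $N_h$ times. The spin-down kinetic energy and the interaction energy are both multiplied by $n/(N-n)$. The interaction energy cannot increase, and the kinetic energy increases by at most $N_h\|k\|$. The resulting mixed state has $n$ electrons of each spin, which proves (4).

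As an application, consider the periodic $L\times L$ lattice with hopping $t$ at a closed-shell filling $\rho=n/N\le1/2$. The free Fermi sea is self-consistent, with $e_*\le8t$ and $s\ge N\rho^2(1-\rho)^2$. Since the interaction is nonnegative, $E_T-E_0\le U\rho^2N$. By (2), the recovered fraction of the correlation energy, $q=(E_T-E_c)/(E_T-E_0)$, satisfies

$$q\ge\frac{U}{80(24t+U)} \tag{12}$$

for every $U$ and $L$.

Now let $U\le t/2$ and $L\ge t/U$. The density of states has at most a logarithmic singularity, and discretizing the momenta widens an energy window by only $O(t/L)$. Thus both $\nu t$ and $J$ are $O(\ln(t/U))$. Equations (2) and (3) give

$$\frac{E_c-E_-}{N}\le C\,\frac{U^{5/2}}{t^{3/2}}\ln^3\frac tU,\qquad 1-q\le\frac{C}{\rho^2}\sqrt{\frac Ut}\,\ln^3\frac tU, \tag{13}$$

with an absolute constant $C$. Both bounds on $E_0$ are therefore exact through second order in $U$, although the system has a Fermi surface. At fixed density, (12) and (13) keep $q$ away from zero uniformly in $U$ and in $L\ge t/U$.

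The lower bound also limits how far the original CPMC method can fall below $E_0$. In that method, each site contributes a factor $e^{-\Delta\tau U(n_\uparrow+n_\downarrow)/2}e^{\gamma x(n_\uparrow-n_\downarrow)}$ per time step, with $\cosh\gamma=e^{\Delta\tau U/2}$ [11]. The overlap of a path with a trial determinant is a product $d_\uparrow d_\downarrow$. Multiply $d_\uparrow$ by $e^{-\gamma\sum z_ix_i}$, with the sum over all sites and steps, and multiply $d_\downarrow$ by its inverse. Then use $|d_\uparrow d_\downarrow|\le(d_\uparrow^2+d_\downarrow^2)/2$.

The average of each square is a matrix element of a power of a symmetric propagator $1-\Delta\tau H_-(z)+O(\Delta\tau^2)$. Discarding paths can only reduce the sum of absolute weights. As $\Delta\tau\to0$, the CPMC energy read from the growth of the total weight is thus at least $E_-$, for any trial combination of determinants. Its violation of the variational bound cannot exceed the right side of (3) or (4), whenever these apply.

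Our construction is closest in spirit to that of ten Haaf *et al.* [3], with $\Omega$ playing the part of their sign-flip potential. The walk here stays in determinant space, and the replacement yields weights that can be summed in polynomial time. These guarantees have a price. The trial state must be a single spin-restricted determinant, and the interval $[E_-,E_c]$ can be wide at strong coupling. We do not claim that $E_c$ is numerically closer to $E_0$ than the CPMC energy. The running time, a polynomial of high degree, is proved for the algorithm of Ref. [6] applied to (11), and not for a branching population of walkers.

In conclusion, we have obtained a constrained QMC method for the doped Hubbard model whose variational property, gain over the trial state, and polynomial cost are all proved. It also supplies a certified interval for the exact energy. Natural next steps are unrestricted and multi-determinant trial states, longer-range interactions, and smaller potentials $\Omega$.

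---

[1] S. Zhang, J. Carlson, and J. E. Gubernatis, Phys. Rev. Lett. **74**, 3652 (1995).

[2] J. Carlson, J. E. Gubernatis, G. Ortiz, and S. Zhang, Phys. Rev. B **59**, 12788 (1999).

[3] D. F. B. ten Haaf, H. J. M. van Bemmel, J. M. J. van Leeuwen, W. van Saarloos, and D. M. Ceperley, Phys. Rev. B **51**, 13039 (1995).

[4] C. Rayudu, J. Takahashi, O. Parekh, and A. Zhao, arXiv:2611.10039.

[5] Z. Yang, Y. Zhang, Y. Su, X. Wang, X. Wang, and T. Li, arXiv:2611.26382.

[6] X. Chen and K. Liu, arXiv:2610.06724, theorem "FPRAS for Log-Concave Subset Convolution."

[7] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989). For the trace inequality (10), see T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[8] D. Lee, Phys. Rev. C **70**, 064002 (2004).

[9] M. Falconi, E. L. Giacomelli, C. Hainzl, and M. Porta, Ann. Henri Poincaré **22**, 2283 (2021).

[10] A. Anshu, D. Gosset, K. J. Morenz Korol, and M. Soleimanifar, Phys. Rev. Lett. **127**, 250502 (2021).

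[11] J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983).
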